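\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\cB}{\mathcal{B}}
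\newcommand{\di}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of the curvature-dimension condition for compact fat sub-Riemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barilari, Mondino and Rizzi proved that a compact fat sub-Riemannian manifold, with its natural gauge function, satisfies a curvature-dimension condition $\CD(\beta,n)$. We give a short proof which uses no notion of curvature. A rescaling of Hamilton's equations handles geodesics with small initial covector, and the triangle inequality reduces all other geodesics to this case.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns synthetic Ricci curvature lower bounds in sub-Riemannian geometry. The conditions $\CD(K,N)$ of Lott--Villani and Sturm \cite{LV,Sturm} express such bounds through the behaviour of entropy along optimal transport. Juillet \cite{Juillet} showed that they fail in the Heisenberg groups, although the weaker measure contraction property $\MCP$ holds there. Balogh--Krist\'aly--Sipos \cite{BKS} then found that entropy inequalities do hold in these groups, with coefficients that depend on the initial covector of a geodesic instead of its length.

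Starting from this observation, Barilari--Mondino--Rizzi \cite{BMR} developed a theory covering both Riemannian and sub-Riemannian spaces. Their main theorem on its range of validity states that it applies to every compact manifold with a fat distribution. Our purpose is to give a simpler proof of that theorem.

\subsection*{Gauge functions and the $\CD(\beta,n)$ condition}

We recall the definitions of \cite{BMR}, for a compact space $(M,\sfd,\mm)$ with $\supp\mm=M$. A \emph{gauge function} is a Borel map $\sfG:M\times M\to[0,+\infty]$. A continuous function $\sfs$, positive on $(0,+\infty)$ and asymptotic to a positive multiple of $\theta^N$ as $\theta\to0$, defines the \emph{distortion coefficient}
\[
\beta_t(\theta):=\frac{\sfs(t\theta)}{\sfs(\theta)},\qquad t\in[0,1],\quad \theta\in(0,+\infty),
\]
completed by $\beta_t(0):=t^N$ and by the lower limit at $\theta=+\infty$. Functions $\sfs$ with positive zeros are also allowed in \cite{BMR}, but we will not need them. For a probability measure $\mu=\rho\,\mm$ with finite entropy, set
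\[
\U_n(\mu):=\exp\left(-\frac1n\int\rho\log\rho\,\di\mm\right),
\]
and set $\U_n(\mu):=0$ for all other probability measures.

\begin{definition*}
The space $(M,\sfd,\mm,\sfG)$ satisfies $\CD(\beta,n)$ if any two probability measures $\mu_0,\mu_1$ with disjoint supports, $\mu_1$ having finite entropy, are joined by an optimal dynamical plan $\nu$ for the cost $\sfd^2$, whose time marginals $\mu_t$ satisfy, for all $t\in(0,1)$,
\begin{multline}\label{eq:CD}
\U_n(\mu_t)\geq \exp\left(\frac1n\int\log\beta_{1-t}\big(\sfG(\gamma_1,\gamma_0)\big)\,\nu(\di\gamma)\right)\U_n(\mu_0)\\
+\exp\left(\frac1n\int\log\beta_{t}\big(\sfG(\gamma_0,\gamma_1)\big)\,\nu(\di\gamma)\right)\U_n(\mu_1).
\end{multline}
\end{definition*}

For a sub-Riemannian distance $\sfd$ with a Riemannian extension $\sfd_R$, the \emph{natural gauge function} is
\[
\sfD(x,y):=\limsup_{z,z'\to x}\frac{|\sfd^2(z,y)-\sfd^2(z',y)|}{2\,\sfd_R(z,z')}.
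\]

\subsection*{The curvature-dimension condition for fat structures}

The following is Theorem \ref{thm:main} below.

\begin{theorem*}
Let $(M,\sfd,\mm)$ be a compact sub-Riemannian manifold of dimension $n$, with a smooth measure and a fat distribution of rank $k<n$. There is $C>0$ such that $(M,\sfd,\mm,\sfD)$ satisfies $\CD(\beta,n)$ with
\[
\beta_t(\theta)=t^{3n-2k}e^{-C(1-t)\theta}.
\]
\end{theorem*}

This gives \cite[Thm.~9.23]{BMR} in full, and shows that the three curvature parameters in that statement can be taken equal to zero (Remark \ref{rmk:recover}). The classical $\MCP(0,N')$ of \cite[Cor.~9.24]{BMR} follows (Corollary \ref{cor:MCP}).

The proof in \cite{BMR} constructs the canonical frame of Zelenko--Li \cite{ZL} along each geodesic. This frame is singular at the annihilator of the distribution, and a chain of seven lemmas shows that the singularities cancel in the canonical curvatures. A comparison theorem with linear-quadratic control problems \cite{BR20} then turns the curvature bounds into distortion bounds. We replace all of this by a direct proof of
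\begin{equation}\label{eq:intro}
\tfrac12\Delta\,\sfd^2(x,\cdot)\leq 3n-2k+C\,\sfD(x,\cdot)
\end{equation}
outside the cut locus, where $\Delta$ is the sub-Laplacian. There are two ideas.
\begin{itemize}
\item For small covectors, the Jacobian of the exponential map is a power of the length of the geodesic times a smooth positive function of polar coordinates. This gives \eqref{eq:intro} where $\sfD$ is small.
\item Moving $x$ along the geodesic towards its endpoint can only increase the sub-Laplacian of the distance at that endpoint. We move $x$ until the covector is small. The resulting loss is linear in $\sfD$, which is what \eqref{eq:intro} allows.
\end{itemize}
The passage from distortion bounds to \eqref{eq:CD} is the same as in \cite{BMR}. It uses the interpolation inequality of \cite{BR19} and Jensen's inequality. We use no result of \cite{BMR}, and we do not reprove its bounds on the canonical curvatures.

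\subsection*{Relation with earlier work}

The closest approach is that of Rifford \cite{Rifford} and Badreddine--Rifford \cite{BadRif}, who obtain $\MCP(0,N)$ from an upper bound on the sub-Laplacian of the squared distance. They treat Carnot groups and real-analytic structures of step two, with an unspecified $N$. Lemma \ref{l:liouville} below is a standard identity, which is also the basis of \cite[Prop.~2.5]{BadRif}. Sub-Laplacian comparisons on fat structures under curvature assumptions are due to Rizzi--Silveira \cite{RS}.

Moving the base point is Calabi's barrier argument \cite{Calabi}. Our rescaling is the usual nilpotent approximation. It was applied to the exponential map of contact structures in \cite{Agrachev,BBL}, and recently to the stability of transport maps on fat manifolds in \cite{HZ}. Jacobians on Carnot groups of step two are computed in \cite{GZ}. Along one fixed geodesic, the expansion in Lemma \ref{l:small} is known \cite{ABR,ABP}; here we need it to be uniform up to the annihilator. That this uniformity is the central issue, and that it calls for dilating only the horizontal part of the covector, was recognized in \cite{BMR}.

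Some assumption like fatness is necessary. Rizzi--Zhang \cite{RZ} recently constructed a compact structure of step two, without non-trivial abnormal geodesics, for which the left hand side of \eqref{eq:intro} is unbounded above and every $\MCP(K,N)$ fails.

\section{Preliminaries and notation}

Throughout, $M$ is a compact connected smooth manifold of dimension $n$, and $\mm$ is a measure with smooth positive density. The distribution $\distr$ has rank $k<n$ and is \emph{fat}: $\distr_x+[X,\distr]_x=T_xM$ for every horizontal field $X$ with $X(x)\neq0$. The metric on $\distr$ is the restriction of a Riemannian metric, whose distance is $\sfd_R$ and whose dual norm on $T^*M$ is $|\cdot|$. We set
\[
N:=3n-2k,\qquad f_x:=\tfrac12\sfd^2(x,\cdot),\qquad \Delta:=\operatorname{div}_{\mm}\nabla,
\]
where $\nabla$ is the horizontal gradient.

\subsection{Geodesics and the cut locus}

Let $X_1,\dots,X_n$ be a local orthonormal frame with $X_1,\dots,X_k$ horizontal, and write $[X_a,X_b]=\sum_e c_{ab}^eX_e$. The indices $i,j,l$ run from $1$ to $k$, the index $\alpha$ from $k+1$ to $n$, and $a,b,e$ from $1$ to $n$. A covector $\lambda$ has coordinates $h_a=\langle\lambda,X_a\rangle$, which we split as $h=(u,v)\in\R^k\times\R^{n-k}$. The Hamiltonian is $H=\frac12|u|^2$. Its integral curves $\lambda_t$, with projection $\gamma_t=\exp_{\gamma_0}(t\lambda_0)$, satisfy
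\begin{equation}\label{eq:Ham}
\dot\gamma=\sum_i h_iX_i(\gamma),\qquad \dot h_a=\sum_{i,b}h_i\,c_{ia}^b(\gamma)\,h_b.
\end{equation}

Geodesics are minimizing, with constant speed on $[0,1]$. A pair $(x,y)$ lies outside the cut locus $\Cut(M)$ if a unique geodesic joins $x$ to $y$, and this geodesic is not abnormal and has non-conjugate endpoints. Fat structures are \emph{ideal}, that is, no non-constant geodesic is abnormal \cite[Sec.~5.6]{Montgomery}. We use the following textbook facts, see \cite[Chs.~8 and 11]{ABB}. Let $(x,y)\notin\Cut(M)$, and let $\gamma$ be its geodesic, with Hamiltonian lift $\lambda_t$ and initial covector $\lambda^{x,y}:=\lambda_0$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The set $\Cut(M)$ is closed and symmetric, and $\sfd^2$ is smooth on its complement. Moreover $2H(\lambda_t)=\sfd^2(x,y)>0$, $\lambda_0=-\di_xf_y$ and $\lambda_1=\di_yf_x$. In particular,
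\[
\sfD(x,y)=|\lambda^{x,y}|,\qquad \nabla f_x(y)=\dot\gamma_1,
\]
and $y\mapsto\lambda^{x,y}$ is a smooth local inverse of $\exp_x$.
\item\label{F2} For $0\leq s<t\leq1$ we have $(\gamma_s,\gamma_t)\notin\Cut(M)$ and $\lambda^{\gamma_s,\gamma_t}=(t-s)\lambda_s$.
\end{enumerate}

\subsection{The interpolation inequality}

Let $Z_t(x,B)$ be the set of points reached at time $t$ by geodesics from $x$ to a set $B$. The distortion coefficient of the space itself is
\[
\beta^M_t(x,y):=\limsup_{r\to0^+}\frac{\mm(Z_t(x,B_r(y)))}{\mm(B_r(y))}.
\]
The next statement is \cite[Thm.~4 and Cor.~38]{BR19}, applied to the transport from $\mu_1$ to $\mu_0$ and read backwards in time.

\begin{theorem}[Barilari--Rizzi]\label{thm:BR}
On an ideal sub-Riemannian manifold of dimension $n$ with a smooth measure $\mm$, let $\mu_0,\mu_1$ be probability measures with disjoint compact supports and $\mu_1\ll\mm$. There is an optimal dynamical plan $\nu$ from $\mu_0$ to $\mu_1$ such that $(\gamma_0,\gamma_1)\notin\Cut(M)$ for $\nu$-a.e.\ $\gamma$ and, for every $t\in(0,1)$, we have $\mu_t\ll\mm$ and
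\begin{equation}\label{eq:interp}
\rho_t(\gamma_t)^{-\frac1n}\geq\beta^M_{1-t}(\gamma_1,\gamma_0)^{\frac1n}\rho_0(\gamma_0)^{-\frac1n}+\beta^M_t(\gamma_0,\gamma_1)^{\frac1n}\rho_1(\gamma_1)^{-\frac1n}\qquad\nu\text{-a.e.}
\end{equation}
Here $\rho_s$ is the density of $\mu_s$, and the term with $\rho_0$ is dropped if $\mu_0\not\ll\mm$.
\end{theorem}

This theorem gives no lower bound on $\beta^M$. Indeed, it also holds for the counterexample of \cite{RZ}.

\section{Distortion estimates for fat structures}

The main result of this section is the following.

\begin{theorem}[Fat distortion estimates]\label{thm:dist}
There is $C>0$ such that, for all $(x,y)\notin\Cut(M)$ and $t\in(0,1]$,
\begin{align}
\Delta f_x(y)&\leq N+C\,\sfD(x,y),\label{eq:lap}\\
\beta^M_t(x,y)&\geq t^Ne^{-C(1-t)\sfD(x,y)}.\label{eq:dist}
\end{align}
\end{theorem}

\subsection{Distortion and the sub-Laplacian}

For $\lambda\in T_x^*M$, let $J(\lambda)\geq0$ be the Jacobian of $\exp_x$ at $\lambda$, with respect to the Lebesgue measure of $(T_x^*M,|\cdot|)$ and to $\mm$.

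\begin{lemma}\label{l:liouville}
Let $(x,y)\notin\Cut(M)$, with geodesic $\gamma$ and initial covector $\lambda$. For $t\in(0,1]$,
\[
\beta^M_t(x,y)=\frac{t^nJ(t\lambda)}{J(\lambda)}>0,\qquad t\,\frac{\di}{\di t}\log\beta^M_t(x,y)=\Delta f_x(\gamma_t).
\]
\end{lemma}

\begin{proof}
For $y'$ near $y$ let $\Phi_t(y'):=\exp_x(t\lambda^{x,y'})$. By \ref{F1} and \ref{F2}, $\Phi_t$ is a local diffeomorphism, and its Jacobian at $y$ with respect to $\mm$ is $t^nJ(t\lambda)/J(\lambda)$. For small $r$ we have $Z_t(x,B_r(y))=\Phi_t(B_r(y))$, so this Jacobian equals $\beta^M_t(x,y)$. Applying \ref{F1} to the pair $(x,\Phi_t(y'))$ gives $t\,\partial_t\Phi_t=\nabla f_x\circ\Phi_t$. The second identity is then Liouville's formula for the Jacobian of a flow.
\end{proof}

\subsection{Geodesics with small covector}

\begin{lemma}\label{l:small}
There are $\ve,A>0$ such that, for all $\lambda\in T^*M$ with $H(\lambda)>0$ and $|\lambda|\leq\ve$, we have $J(\lambda)>0$ and
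\[
\left|\frac{\di}{\di t}\Big|_{t=1}\log J(t\lambda)-2(n-k)\right|\leq A|\lambda|.
\]
\end{lemma}

\begin{proof}
Since $M$ is compact, we may assume that the base point $x$ of $\lambda$ ranges in a compact subset $\mathcal K$ of a chart of $M$, identified with an open set of $\R^n$, on which a frame as above is defined. Around $x$ we use the affine coordinates
\[
\R^k\times\R^{n-k}\ni(\xi,\zeta)\longmapsto x+\sum_i\xi_iX_i(x)+\sum_\alpha\zeta_\alpha X_\alpha(x).
\]
In these coordinates $X_a(0)$ is the standard basis vector $e_a$. Thus $X_i=(P_i,Q_i)$ with $P_i(0)=e_i$ and $Q_i(0)=0$. The functions $P_i$, $Q_i$, $c_{ab}^e$ and the density $\varrho$ of $\mm$ in these coordinates depend smoothly on the parameter $x$.

\medskip
\textbf{Step 1: rescaling.} For $r>0$ let $\delta_r(\xi,\zeta):=(r\xi,r^2\zeta)$. Write the solution of \eqref{eq:Ham} with initial covector $(rw,v)\in T_x^*M$ as
\[
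\gamma_t=\delta_r(\xi_t,\zeta_t),\qquad h(\lambda_t)=(rw_t,v_t).
\]
Omitting $t$, and evaluating all coefficients at $\delta_r(\xi,\zeta)$, equations \eqref{eq:Ham} become
\begin{equation}\label{eq:rescaled}
\dot\xi=\sum_iw_iP_i,\qquad \dot\zeta=\sum_iw_i\frac{Q_i}{r},\qquad \dot w_j=\sum_iw_i\,m_{ij},\qquad \dot v_\alpha=r\sum_iw_i\,m_{i\alpha},
\end{equation}
where $m_{ia}:=r\sum_lc_{ia}^lw_l+\sum_\alpha c_{ia}^\alpha v_\alpha$. Since $Q_i(0)=0$, the quotient $Q_i(r\xi,r^2\zeta)/r$ extends smoothly across $r=0$, and so does the whole system.

To describe the system at $r=0$, set for $p,q\in\R^k$
\[
\cB(p,q):=\sum_{i,j}p_iq_j\,\partial_{\xi_i}Q_j(0),\qquad L_pq:=\cB(p,q)-\cB(q,p).
\]
The $\zeta$-component of $[X_i,X_j](0)$ is $\partial_{\xi_i}Q_j(0)-\partial_{\xi_j}Q_i(0)$. Hence $(L_pq)_\alpha=\sum_{i,j}p_iq_jc_{ij}^\alpha(x)$, and fatness says that $L_p:\R^k\to\R^{n-k}$ is onto for every $p\neq0$. At $r=0$, system \eqref{eq:rescaled} reads
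\begin{equation}\label{eq:limit}
\dot\xi=w,\qquad\dot\zeta=\cB(\xi,w),\qquad\dot w=L_w^*v,\qquad\dot v=0,
\end{equation}
and its solutions exist for all times.

Let $F_{x,r}(w,v):=(\xi_1,\zeta_1)$ for the solution of \eqref{eq:rescaled} starting at $(0,0,w,v)$. By smooth dependence on parameters, this map is defined and smooth in $(x,r,w,v)$ near the compact set
\[
S:=\{x\in\mathcal K,\ r=0,\ |w|=1,\ v=0\}.
\]
For $r>0$ we have $\exp_x(rw,v)=\delta_rF_{x,r}(w,v)$. We differentiate in $(w,v)$ and take determinants. The substitution $u=rw$ contributes $r^k$ on the left, and $\delta_r$ contributes $r^{k+2(n-k)}$ on the right. Therefore
\begin{equation}\label{eq:factor}
J(x;rw,v)=r^{2(n-k)}\,\Theta(x,r,w,v),\qquad\Theta:=\varrho(\delta_rF_{x,r})\,|\det\di F_{x,r}|.
\end{equation}

\medskip
\textbf{Step 2: positivity of $\Theta$ on $S$.} Let $r=0$ and $q:=L_w^*v$. Up to errors $O(|v|^2)$, system \eqref{eq:limit} gives $w_t=w+tq$, $\xi_t=tw+\frac12t^2q$, and
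\[
\zeta_1=\int_0^1\cB(\xi_t,w_t)\,\di t=\tfrac12\cB(w,w)+\tfrac13\cB(w,q)+\tfrac16\cB(q,w)=\tfrac12\cB(\xi_1,\xi_1)+\tfrac1{12}L_wq.
\]
The map $(\xi,\zeta)\mapsto(\xi,\zeta-\frac12\cB(\xi,\xi))$ has Jacobian $1$, and its composition with $F_{x,0}$ is
\[
(w,v)\longmapsto\big(w+\tfrac12L_w^*v,\ \tfrac1{12}L_wL_w^*v\big)+O(|v|^2).
\]
At $v=0$ the differential of this composition is block triangular. Since $L_w$ is onto for $|w|=1$, we get
\[
\det\di F_{x,0}(w,0)=\det\big(\tfrac1{12}L_wL_w^*\big)>0.
\]

\medskip
\textbf{Step 3: conclusion.} By Step 2 and compactness, there is $\ve>0$ such that $\log\Theta$ is smooth near the set $\{x\in\mathcal K,\ |w|=1,\ r^2+|v|^2\leq\ve^2\}$. Let $A$ bound the norm of its gradient in $(r,v)$ on this set. A covector as in the statement has the form $\lambda=(rw,v)$ with $r>0$, $|w|=1$ and $r^2+|v|^2=|\lambda|^2\leq\ve^2$. By \eqref{eq:factor}, $J(\lambda)>0$ and
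\[
\log J(t\lambda)=2(n-k)\log(tr)+\log\Theta(x,tr,w,tv).
\]
Differentiating at $t=1$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}

\begin{proof}
Let $(x,y)\notin\Cut(M)$, with geodesic $\gamma$ and lift $\lambda_s$, and put $\theta:=\sfD(x,y)=|\lambda_0|$.

\medskip
\textbf{Step 1: a final arc with small covector.} Along the geodesic, $|u|=\sfd(x,y)\leq\operatorname{diam}M$. Covering $M$ by finitely many frames with bounded $c_{ab}^e$, we see from \eqref{eq:Ham} that $|\dot h|\leq K_0|h|$, with $K_0$ independent of the geodesic. By Gronwall's lemma, $|\lambda_s|\leq K\theta$ for all $s\in[0,1]$, where $K:=e^{K_0}$. With $\ve$ and $A$ as in Lemma \ref{l:small}, set
\[
\tau:=\frac{\ve}{\ve+K\theta}\in(0,1),\qquad z:=\gamma_{1-\tau}.
\]
By \ref{F2}, the pair $(z,y)$ is outside the cut locus, and its covector $\eta=\tau\lambda_{1-\tau}$ satisfies $|\eta|\leq\tau K\theta<\ve$. Lemmas \ref{l:liouville} and \ref{l:small} give
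\begin{equation}\label{eq:short}
\Delta f_z(y)=n+\frac{\di}{\di t}\Big|_{t=1}\log J(t\eta)\leq N+A\tau K\theta.
\end{equation}

\medskip
\textbf{Step 2: the triangle inequality.} For every $y'\in M$,
\[
\sfd^2(x,y')\leq\big(\sfd(x,z)+\sfd(z,y')\big)^2\leq\frac{\sfd^2(x,z)}{1-\tau}+\frac{\sfd^2(z,y')}{\tau},
\]
with equality at $y'=y$. So the function $\tau^{-1}f_z-f_x$, which is smooth near $y$, has a minimum at $y$. As $\Delta=\sum_i\big(X_i^2+(\operatorname{div}_\mm X_i)X_i\big)$, its sub-Laplacian at $y$ is non-negative. Using \eqref{eq:short} and $\tau^{-1}=1+K\theta/\ve$, we obtain
\[
\Delta f_x(y)\leq\frac1\tau\,\Delta f_z(y)\leq\frac N\tau+AK\theta=N+K\Big(\frac N\ve+A\Big)\theta.
\]
This is \eqref{eq:lap}, with $C:=K(N/\ve+A)$.

\medskip
\textbf{Step 3: integration.} By \ref{F1} and \ref{F2}, $\sfD(x,\gamma_s)=s\theta$ for $s\in(0,1]$. Lemma \ref{l:liouville} and \eqref{eq:lap}, applied to $(x,\gamma_s)$, yield
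\[
\frac{\di}{\di s}\log\beta^M_s(x,y)\leq\frac Ns+C\theta.
\]
Integrating over $[t,1]$, with $\beta^M_1=1$, gives \eqref{eq:dist}.
\end{proof}

\section{The $\CD(\beta,n)$ condition for compact fat structures}

\begin{theorem}\label{thm:main}
Let $(M,\sfd,\mm)$ be a compact sub-Riemannian manifold of dimension $n$, with a smooth measure and a fat distribution of rank $k<n$. Let $\sfD$ be the natural gauge function of any Riemannian extension. There is $C>0$ such that $(M,\sfd,\mm,\sfD)$ satisfies $\CD(\beta,n)$, where $\beta$ is the distortion coefficient of
\[
\sfs(\theta)=\theta^{3n-2k}e^{C\theta}.
\]
\end{theorem}

\begin{corollary}\label{cor:MCP}
Under the same assumptions, $(M,\sfd,\mm)$ satisfies the classical $\MCP(0,N')$ for some $N'\geq3n-2k$.
\end{corollary}

\begin{remark}[Recovering the original statement]\label{rmk:recover}
The assertion of \cite[Thm.~9.23]{BMR} is that $\CD(\beta,n)$ holds for
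\[
\sfs(\theta)=\theta\,e^{C\theta}\,\sfs_{\kappa_b,\kappa_a}(\theta)^{n-k}\,\sfs_{\kappa_c}(\theta)^{2k-n-1},
\]
for some $C,\kappa_a,\kappa_b,\kappa_c\in\R$. Here $\sfs_{\kappa_c}$ and $\sfs_{\kappa_b,\kappa_a}$ are the Jacobian determinants of the linear-quadratic models in dimensions one and two. For zero parameters they are $\sfs_0(\theta)=\theta$ and $\sfs_{0,0}(\theta)=\theta^4/12$. The product is then $12^{k-n}\theta^{3n-2k}e^{C\theta}$, and the constant factor does not affect $\beta$. So Theorem \ref{thm:main} is that assertion with $\kappa_a=\kappa_b=\kappa_c=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C$ from Theorem \ref{thm:dist}, so that $\beta_t(\theta)=t^Ne^{-C(1-t)\theta}\leq1$. Given $\mu_0,\mu_1$ as in the definition of $\CD(\beta,n)$, let $\nu$ be the plan of Theorem \ref{thm:BR}, and fix $t\in(0,1)$. Put $\varphi_s(\gamma):=\rho_s(\gamma_s)^{-1/n}$, with $\varphi_0:=0$ if $\mu_0\not\ll\mm$. Since $\nu$-almost every pair of endpoints is outside the cut locus, \eqref{eq:interp} and \eqref{eq:dist} give
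\begin{equation}\label{eq:pointwise}
\varphi_t\geq\beta_{1-t}\big(\sfD(\gamma_1,\gamma_0)\big)^{\frac1n}\varphi_0+\beta_t\big(\sfD(\gamma_0,\gamma_1)\big)^{\frac1n}\varphi_1\qquad\nu\text{-a.e.}
\end{equation}

For $\varphi\geq0$ with $\log^+\varphi\in L^1(\nu)$, consider the geometric mean $\GM(\varphi):=\exp\int\log\varphi\,\di\nu\in[0,+\infty)$. It is monotone and multiplicative. It is also superadditive. Indeed, this follows from monotonicity if $\GM(\varphi+\psi)=0$, and otherwise Jensen's inequality gives
\[
\frac{\GM(\varphi)+\GM(\psi)}{\GM(\varphi+\psi)}=\GM\Big(\frac{\varphi}{\varphi+\psi}\Big)+\GM\Big(\frac{\psi}{\varphi+\psi}\Big)\leq\int\frac{\varphi+\psi}{\varphi+\psi}\,\di\nu=1.
\]
We have $\log^+\varphi_s\in L^1(\nu)$, because $\rho\log^+(1/\rho)\leq1$ and $\mm(M)<+\infty$. Moreover $\GM(\varphi_s)=\U_n(\mu_s)$, both sides being zero when the entropy is infinite. Applying $\GM$ to \eqref{eq:pointwise} gives \eqref{eq:CD} with $\sfG=\sfD$.
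\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MCP}]
On a complete structure of step two, $\sfd^2$ is locally Lipschitz in charts on $M\times M$ \cite[Cor.~6.2]{AL}. As $M$ is compact, $\sfD\leq D_0$ for some constant $D_0$. Since $e^{t-1}\geq t$, estimate \eqref{eq:dist} gives $\beta^M_t(x,y)\geq t^{N'}$ for all $(x,y)\notin\Cut(M)$, with $N':=N+CD_0$. On ideal structures this bound is equivalent to $\MCP(0,N')$ \cite[Thm.~9]{BR19}.
\end{proof}

\end{document}
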